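\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Theta periods and the Borisov--Gunnells relations\\ via the error function}
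\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branchereau has shown that a theta lift on the modular curve $Y_1(N)$ takes modular caps to Eisenstein series of weight $2$, and unimodular symbols to products of two Eisenstein series of weight $1$. We give a short proof by one-variable calculus. Both periods reduce to integrals of binary theta series whose terms have explicit primitives, and the Fourier coefficients are read off at the endpoints. The kernel is never Fourier transformed and no integral is regularized. We also deduce the formula for the lift of a cycle and the Borisov--Gunnells relations.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a level $N\geq 4$. Write $\tau=x+iy$ and $z=u+iv$ for points of the upper half-plane $\HH$, and put $e(w)=e^{2\pi i w}$. For $r\in\Z$ and $k\in\{1,2\}$, consider the Eisenstein series
\begin{align*}
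G_r^{(k)}(\tau)&=\frac{1}{(-2\pi i)^k}\sideset{}{'}\sum_{m,n\in\Z}\frac{e(-rn/N)}{(mN\tau+n)^k\,|mN\tau+n|^{2s}}\bigg|_{s=0},\\
\Ghat_r^{(2)}(\tau)&=\frac{1}{(-2\pi i)^2}\sideset{}{'}\sum_{\substack{m,n\in\Z\\ m\equiv r\ (N)}}\frac{1}{(m\tau+n)^2\,|m\tau+n|^{2s}}\bigg|_{s=0}.
\end{align*}
They will enter only through their classical Fourier expansions \eqref{eq:hecke}, which the reader may take as the definition. Let $\delta_{q0}$ be $1$ if $N\mid q$ and $0$ otherwise. The combination
\[
H^{(2)}_{p,q}=G^{(2)}_q-\delta_{q0}\,\Ghat^{(2)}_p
\]
is holomorphic for all $p,q\in\Z$.

\subsection{A theta lift}
For $t>0$ and column vectors $m,n\in\Z^2$, put $\langle m,n\rangle=m_1n_1+m_2n_2$ and
\[
X=X_1+iX_2=\sqrt{y/v}\,\Bigl(t^{-1}(m_1-m_2\bar z)+it(n_1\bar z+n_2)\Bigr).
\]
The object of this paper is the following $1$-form in the variable $z$:
\begin{equation}\label{eq:def}
\Ecal_{p,q}(z,\tau)=-\int_0^\infty\Biggl(\,\sum_{\substack{m\equiv(p,q)\ (N)\\ n\in\Z^2}} e^{-\pi|X|^2}\,e\bigl(\langle m,n\rangle\bar\tau\bigr)\,\frac{\re(X^2\,dz)}{2v}\Biggr)\frac{dt}{t}.
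\end{equation}
This is the form that Branchereau \cite{Br24,Br26} constructs from the Mathai--Quillen Thom form, written out in coordinates; see Section~\ref{sec:kernel}. The form $\Ecal=\Ecal_{1,0}$ descends to $Y_1(N)=\Gamma_1(N)\backslash\HH$, and its periods define the theta lift
\[
\Ecal\colon H_1(Y_1(N);\C)\longrightarrow M_2(\Gamma_1(N)).
\]

\subsection{Modular caps and modular symbols}
Let $\{0,\infty\}$ be the imaginary axis, oriented upwards, and let $[0,1]_\infty$ be the segment $0\leq u\leq 1$ at height $v=\infty$ in the Borel--Serre boundary. A matrix $\gamma\in\SL_2(\Z)$ carries them to the unimodular symbol $\gamma\{0,\infty\}$ and to the modular cap $\Ccal_r=\gamma[0,1]_\infty$ at the cusp $r=\gamma\infty$. Our purpose is to give a simpler proof of the main theorem of \cite{Br26}, which is Theorem~1.4 there.

\begin{thm}[Branchereau]\label{thm:main}
Let $p,q\in\Z$ and $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$.
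\begin{enumerate}
\item As $v\to\infty$ we have $\Ecal_{p,q}=H^{(2)}_{p,q}\,du+O(v^{-K})$ for every $K$, uniformly in $u$. The form $\Ecal$ extends to the Borel--Serre boundary, and
\[
\int_{\gamma[0,1]_\infty}\Ecal=H^{(2)}_{d,-c}.
\]
\item The integral of $\Ecal_{p,q}$ over $\{0,\infty\}$ converges absolutely to $G^{(1)}_pG^{(1)}_q$, and
\[
\int_{\gamma\{0,\infty\}}\Ecal=-G^{(1)}_dG^{(1)}_c.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Two conventions need comment. First, the series displayed for $G_r^{(k)}$ in \cite{Br26} has an extra factor $N$. We follow the other definition given there, $G_r^{(k)}(\tau)=E^{(k)}_{r,0}(N\tau)$, which is the one used in its proofs. With the extra factor, $H^{(2)}_{p,0}$ would not be holomorphic. Second, $\Ccal_r$ is the cap of unit length, as in the computations of \cite[\S2.4, \S4.1]{Br26}. Over the whole boundary circle of a cusp of width $w$, the period is $wH^{(2)}_{d,-c}$.
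\end{rmk}

The proof in \cite[\S3.11, \S4.1, \S4.2]{Br26} aims at the lattice sums that define the Eisenstein series. It changes the model of the Weil representation by a partial Fourier transform, inserts a factor $t^{2s}$, and integrates term by term. This produces $K$-Bessel functions and Kronecker--Eisenstein series. The latter are continued to $s=0$, some from the right and some from the left, and are then converted by Kronecker's functional equation.

All of these steps can be dropped if one aims at the Fourier expansions, because the kernel in \eqref{eq:def} is already a Fourier series in $x$. On the imaginary axis it is a product of two binary theta series. Near the cusp, one of its four summations is a Riemann sum of a Gaussian, and a single binary theta series survives. The terms of these binary series are exact differentials. In weight $1$ the term of index $(m,n)$ is
\[
e(mn\tau)\,e^{-\pi\xi^2}d\xi,\qquad \xi=\sqrt y\,(\alpha n-m/\alpha),\quad 0<\alpha<\infty .
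\]
If $mn>0$, then $\xi$ crosses the real line and the integral is $\sgn(m)e(mn\tau)$. If $mn<0$, then $\xi$ returns to where it started and the integral is $0$. This is the divisor sum of $G_r^{(1)}$. Weight $2$ takes one integration by parts, and the terms with $mn=0$ are Riemann sums again. The only results we quote are the expansions \eqref{eq:hecke} and the Euler--Maclaurin formula.

The theorem determines the lift of every cycle $\Zcal_\gamma=\{z_0,\gamma z_0\}$. Given $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_1(N)$ with $c\neq0$, expand $a/c=b_0-1/(b_1-1/(\cdots-1/b_n))$ with integers $b_k$. Normalize the convergents by
\[
(p_{-2},q_{-2})=(0,-1),\quad (p_{-1},q_{-1})=(1,0),\quad (p_k,q_k)=b_k(p_{k-1},q_{k-1})-(p_{k-2},q_{k-2}).
\]
Then $(a,c)=\varepsilon(p_n,q_n)$ with $\varepsilon=\pm1$. Put $\ell=\varepsilon(dp_{n-1}-bq_{n-1})$.

\begin{cor}\label{cor:cycle}
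With this notation,
\[
\Ecal(\Zcal_\gamma)=(b_0+\ell)H^{(2)}_{1,0}+\sum_{k=0}^{n-1}b_{k+1}H^{(2)}_{q_{k-1},q_k}+\sum_{k=0}^{n}G^{(1)}_{q_{k-1}}G^{(1)}_{q_k}.
\]
The image of the lift lies in the span of the products $G^{(1)}_pG^{(1)}_q$ and of the series $H^{(2)}_{p,q}$ with $(p,q)\not\equiv(0,0)\bmod N$.
\end{cor}

This is \cite[Theorem~1.5]{Br26} with two signs corrected; see Remark~\ref{rmk:signs}.

\subsection{Relations between Eisenstein series}
Integration around an ideal triangle gives the relations of Borisov--Gunnells type in \cite[Theorem~1.6]{Br26}. No coprimality assumption is needed.

\begin{cor}\label{cor:BG}
If $a+b+c\equiv0\bmod N$, then
\[
G^{(1)}_aG^{(1)}_b+G^{(1)}_bG^{(1)}_c+G^{(1)}_cG^{(1)}_a=H^{(2)}_{a,b}+H^{(2)}_{b,c}+H^{(2)}_{c,a}.
\]
If $N$ divides none of $a,b,c$, the right-hand side is $G^{(2)}_a+G^{(2)}_b+G^{(2)}_c$.
\end{cor}

\subsection{Relation to other works}
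From \cite{Br26} we keep the reduction to $\gamma=1$, the separation of variables on the imaginary axis, and the way the two corollaries follow from the theorem, which rests on Stevens' modular caps \cite{St89}. No result of \cite{Br24,Br26} is assumed in our proofs. The other theorems of \cite{Br26}, on the cohomology class of $\Ecal$, on newforms of rank $0$ and on Hilbert--Eisenstein series, are not treated here.

The weight $1$ integral in Proposition~\ref{prop:three} goes back to Hecke \cite{He26} and Kudla \cite{Ku81}. Li \cite[Proposition~2.1]{Li17} recalls its termwise evaluation, with the constant term obtained from the Hurwitz zeta function. Funke and Millson \cite{FM11} reduce periods over modular symbols in signature $(2,1)$ to a lift in signature $(1,1)$, and realize Eisenstein series of higher weight as such lifts. In \cite{FM08} they show, by passing to a mixed model of the Weil representation, that theta forms restrict on the Borel--Serre boundary to theta series of smaller spaces. Lemma~\ref{lem:split} is an elementary statement of that kind. The error function is a familiar primitive for indefinite theta series from the work of Zwegers \cite{Zw02}, and we use the Euler--Maclaurin formula in the manner of Zagier \cite{Za06}. Our contribution is to show that these elementary means suffice for all of Theorem~\ref{thm:main}, including convergence.

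Products of weight $1$ Eisenstein series also occur as periods for $\SL_n$ in \cite{Br24}, and as values of the cocycles of Bergeron, Charollois and Garc\'ia \cite{BCG23}. Xu \cite{Xu24} finds a formula for the $\mathrm{GL}_2$ cocycle in terms of series of weights $1$ and $2$, using currents on the square of an elliptic curve. Relations like those of Corollary~\ref{cor:BG} originate with Borisov and Gunnells \cite{BG01}; see \cite{KR14,BZ23} for other approaches.

\section{Preliminaries}

\subsection{Borel--Serre compactification}
The space $\overline\HH$ is obtained from $\HH$ by attaching the line $\{u+i\infty: u\in\R\}$ and its translates under $\SL_2(\Z)$, one for each cusp. We write $[b,b']_\infty$ for the path from $b+i\infty$ to $b'+i\infty$ on this line. A $1$-form $\omega$ on $\HH$ \emph{extends to the boundary} if, for every $\gamma\in\SL_2(\Z)$, the form $\gamma^*\omega$ tends to a smooth form $f_\gamma(u)\,du$ as $v\to\infty$, locally uniformly in $u$. Its integral over $\gamma[b,b']_\infty$ is then $\int_b^{b'}f_\gamma(u)\,du$.

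\subsection{Fourier expansions of Eisenstein series}
Let $\Bbar_k$ be the $1$-periodic function that agrees with the Bernoulli polynomial $B_k$ on $[0,1)$, except that $\Bbar_1(0)=0$. Hecke's expansions of the Eisenstein series of level $N$ (\cite{He27}; see also \cite[Chapter~VII]{Sc74}) read as follows for our series:
\begin{equation}\label{eq:hecke}
\begin{aligned}
G^{(1)}_r&=-\Bbar_1\Bigl(\frac rN\Bigr)+\sum\sgn(m)\,e(mn\tau),\\
G^{(2)}_r&=-\frac12\Bbar_2\Bigl(\frac rN\Bigr)+\frac{\delta_{r0}}{4\pi Ny}+\sum\frac{|m|}{N}\,e(mn\tau),\\
\Ghat^{(2)}_r&=-\frac{\delta_{r0}}{12}+\frac1{4\pi Ny}+\sum|n|\,e(mn\tau).
\end{aligned}
\end{equation}
Each sum is over the integers $m,n$ with $m\equiv r\bmod N$ and $mn>0$. Note that $G^{(k)}_{-r}=(-1)^kG^{(k)}_r$.

\subsection{Euler--Maclaurin summation}
Suppose that $f\colon\R\to\C$ agrees with a Schwartz function on each of the two open half-lines, and that $f(0)$ is the mean of its one-sided limits. Let $J_k=f^{(k)}(0^+)-f^{(k)}(0^-)$. For every integer $K\geq1$,
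\begin{equation}\label{eq:EM}
\sum_{\mu\in\rho+\Z}f(\mu h)=\frac1h\int_\R f-\sum_{k=1}^{K}\frac{\Bbar_k(\rho)}{k!}J_{k-1}h^{k-1}+O(h^K),
\end{equation}
uniformly in $h>0$ and $\rho\in\R$. This is the usual formula, obtained by integrating by parts $K+1$ times against the functions $s\mapsto\Bbar_k(\rho-s)$.

\section{Theta lift}
From now on $\tau$ is fixed, and $K$ denotes an arbitrarily large integer. Implied constants may depend on $\tau$, $N$ and $K$.

\subsection{Formulas for the kernel}\label{sec:kernel}
Let $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$. The substitution $(z,m,n)\mapsto(\gamma z,\gamma m,\gamma^{-T}n)$ preserves $\langle m,n\rangle$. It multiplies $X$ by the unit complex number $\zeta=|cz+d|/(c\bar z+d)$, and $dz/v$ by $\zeta^{-2}$. So it preserves the summand of \eqref{eq:def}, and
\begin{equation}\label{eq:equiv}
\gamma^*\Ecal_{p,q}=\Ecal_{dp-bq,\,aq-cp},\qquad\text{in particular}\quad\gamma^*\Ecal=\Ecal_{d,-c}.
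\end{equation}
(The convergence of the integral in \eqref{eq:def} will follow from Lemma~\ref{lem:split}.)

In the coordinates $\alpha=t\sqrt v$ and $\beta=t/\sqrt v$ we have
\[
X_1=\sqrt y\Bigl(\frac{m_1-um_2}{\alpha}+\alpha n_1\Bigr),\qquad X_2=\sqrt y\Bigl(\frac{m_2}{\beta}+\beta(n_2+un_1)\Bigr).
\]
Put $g_0(s)=e^{-\pi s^2}$, $g_1(s)=s\,g_0(s)$ and $g_2(s)=\bigl(s^2-\frac1{2\pi}\bigr)g_0(s)$. The functions $g_1$ and $g_2$ are multiples of $g_0'$ and $g_0''$, so they have integral $0$, while $g_0$ has integral $1$. Define
\[
\phi_k(a,b)=g_k\bigl(\sqrt y\,(a+b)\bigr)\,e(ab\bar\tau),\qquad k=0,1,2.
\]
This function is symmetric in $a$ and $b$. Its modulus is that of a polynomial times $e^{-\pi y(a^2+b^2)}$, so
\begin{equation}\label{eq:bound}
|\phi_k(a,b)|\ll e^{-y(a^2+b^2)}.
\end{equation}
For $k+l=2$ let
\begin{equation}\label{eq:Theta}
\Theta_{kl}(z,t)=\sum_{\substack{m\equiv(p,q)\ (N)\\ n\in\Z^2}}\phi_k\Bigl(\frac{m_1-um_2}{\alpha},\,\alpha n_1\Bigr)\,\phi_l\Bigl(\frac{m_2}{\beta},\,\beta(n_2+un_1)\Bigr).
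\end{equation}
Since $-\re(X^2dz)=(X_2^2-X_1^2)\,du+2X_1X_2\,dv$, the definition \eqref{eq:def} becomes
\begin{equation}\label{eq:E}
\Ecal_{p,q}=\frac{du}{2v}\int_0^\infty(\Theta_{02}-\Theta_{20})\frac{dt}t+\frac{dv}{v}\int_0^\infty\Theta_{11}\frac{dt}t.
\end{equation}
This is the expression for $\Ecal_{p,q}$ in \cite[\S3.6]{Br26}, where $g_k(s)$ is written as $(2\sqrt\pi)^{-k}H_k(\sqrt\pi s)e^{-\pi s^2}$ with the Hermite polynomial $H_k$.

\subsection{Riemann sums}

\begin{lem}\label{lem:riemann}
Let $M\in\{1,N\}$ and fix $\alpha_0>0$. The following estimates are uniform in $c,c'\in\R$.
\begin{enumerate}
\item For $\alpha>0$ we have $\displaystyle\sum_{m\in c+\Z,\ n\in c'+\Z}|\phi_k(m/\alpha,\alpha n)|\ll\alpha+\alpha^{-1}$.
\item For $\alpha\geq\alpha_0$ and $n\in\Z$ we have
\[
\sum_{m\in c+M\Z}\phi_k(m/\alpha,\alpha n)=\one_{k=n=0}\,\frac{\alpha}{M\sqrt y}+O\Bigl(\frac{\alpha^{-K}}{1+n^2}\Bigr).
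\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_{m\in c+\Z}e^{-ym^2/\alpha^2}\ll1+\alpha$. Together with \eqref{eq:bound}, this proves the first estimate. It also bounds the second sum by $O\bigl((1+\alpha)e^{-y\alpha^2n^2}\bigr)$, which is enough if $n\neq0$. If $n=0$, apply \eqref{eq:EM} with $h=M\sqrt y/\alpha$ to $f=g_k$, which has no jumps.
\end{proof}

\subsection{Binary theta series}
For $k\in\{1,2\}$ and $r\in\Z$ put
\[
\theta_{k,r}(\alpha)=\sum_{m\equiv r\ (N),\ n\in\Z}\phi_k(m/\alpha,\alpha n).
\]
By Lemma~\ref{lem:riemann}(2), this is $O(\alpha^{-K})$ as $\alpha\to\infty$. Summing over $n$ first and using the symmetry of $\phi_k$, we see in the same way that it is $O(\alpha^K)$ as $\alpha\to0$. Hence the integrals below converge absolutely.

\begin{prop}\label{prop:three}
For every $r\in\Z$,
\[
\int_0^\infty\theta_{1,r}\,\frac{d\alpha}\alpha=G^{(1)}_r,\qquad
\frac1{2N\sqrt y}\int_0^\infty\theta_{2,r}\,d\alpha=G^{(2)}_r,\qquad
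\frac1{2\sqrt y}\int_0^\infty\theta_{2,r}\,\frac{d\alpha}{\alpha^2}=\Ghat^{(2)}_r.
\]
\end{prop}

\begin{proof}
Let $\Phi(s)=\int_0^sg_0$, so that $\Phi(\pm\infty)=\pm\frac12$. Put $\xi=\sqrt y(\alpha n-m/\alpha)$ and $\eta=\sqrt y(\alpha n+m/\alpha)$. Then
\[
d\xi=\eta\,\frac{d\alpha}\alpha,\qquad \eta=\xi+\frac{2m\sqrt y}{\alpha},\qquad g_0(\eta)\,e(mn\bar\tau)=g_0(\xi)\,e(mn\tau).
\]
Differentiating the right-hand sides below therefore gives
\begin{align}
\phi_1(m/\alpha,\alpha n)\,\frac{d\alpha}{\alpha}&=e(mn\tau)\,d\Phi(\xi),\label{eq:prim1}\\
\phi_2(m/\alpha,\alpha n)\,\frac{d\alpha}{2M\sqrt y}&=e(mn\tau)\,d\Bigl(\frac mM\,\Phi(\xi)-\frac{\alpha\,g_0(\xi)}{4\pi M\sqrt y}\Bigr).\label{eq:prim2}
\end{align}
We sum these forms over $(m,n)\in P\times P'$. For the first two integrals, take $P=r+N\Z$, $P'=\Z$ and $M=N$. After the substitution $\alpha\mapsto1/\alpha$ and an exchange of $m$ and $n$, the third integral is that of \eqref{eq:prim2} with $P=\Z$, $P'=r+N\Z$ and $M=1$. In both cases $P=M(\rho+\Z)$, with $\rho=r/N$ or $\rho=0$ respectively, and $P'$ has step $N/M$. We split the sum into three parts.

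\emph{Terms with $mn\neq0$.} Here $m^2/\alpha^2+\alpha^2n^2\geq|mn|+\frac12(\alpha^2+\alpha^{-2})$, so \eqref{eq:bound} allows us to integrate term by term. As $\alpha$ goes from $0$ to $\infty$, the variable $\xi$ goes from $-\sgn(m)\infty$ to $\sgn(n)\infty$, and $\alpha g_0(\xi)$ vanishes at both ends. If $mn<0$, both forms integrate to $0$. If $mn>0$, they integrate to
\[
\sgn(m)\,e(mn\tau)\qquad\text{and}\qquad\frac{|m|}M\,e(mn\tau).
\]

\emph{Terms with $n=0$}, present when $0\in P'$. By \eqref{eq:bound} we may integrate them term by term over $0<\alpha<T$; the term $m=0$ is zero in \eqref{eq:prim1} and a constant times $d\alpha$ in \eqref{eq:prim2}. With $h=M\sqrt y/T$, the results are
\[
\sum_{\mu\in\rho+\Z}\Psi(\mu h)\qquad\text{and}\qquad\frac1h\sum_{\mu\in\rho+\Z}f(\mu h),
\]
where $\Psi=\frac12\sgn-\Phi$ and $f(s)=s\Psi(s)-\frac1{4\pi}g_0(s)$. The function $\Psi$ is odd and jumps by $1$ at $0$. The function $f$ is continuous, its derivative jumps by $1$ at $0$, and $\int_\R f=0$ because $\int_\R s\Psi\,ds=\frac12\int_\R s^2g_0\,ds=\frac1{4\pi}$. By \eqref{eq:EM}, the limits as $T\to\infty$ are
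\[
-\Bbar_1(\rho)\qquad\text{and}\qquad-\tfrac12\Bbar_2(\rho).
\]

\emph{Terms with $m=0$ and $n\neq0$}, present when $0\in P$. In \eqref{eq:prim1}, where $P'=\Z$, the terms $n$ and $-n$ cancel. Integrating \eqref{eq:prim2} term by term over $\alpha>\epsilon$ gives the Riemann sum
\[
\frac{\epsilon}{4\pi M\sqrt y}\sum_{0\neq n\in P'}g_0(\epsilon\sqrt y\,n)\longrightarrow\frac1{4\pi Ny}\qquad(\epsilon\to0).
\]

Since $\Bbar_2(0)=\frac16$, the three parts add up to the expansions \eqref{eq:hecke}.
\end{proof}

\section{Integrals over modular caps and modular symbols}

\subsection{Behavior at the cusp and modular caps}

\begin{lem}\label{lem:split}
Fix $v_0>0$ and let $k+l=2$. Uniformly for $u\in\R$ and $v\geq v_0$,
\[
\Theta_{kl}(z,t)=
\begin{dcases}
\one_{k=0}\,\frac{\alpha}{N\sqrt y}\,\theta_{2,q}(\beta)+O(\alpha^{-K})&\text{if }t\geq1,\\
\one_{l=0}\,\frac{\delta_{q0}}{\beta\sqrt y}\,\theta_{2,p}(\alpha)+O(\beta^{K})&\text{if }t\leq1.
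\end{dcases}
\]
\end{lem}

\begin{proof}
Recall that $\alpha/\beta=v$ and $\alpha\beta=t^2$. If $t\geq1$, then $\alpha\geq\sqrt{v_0}$ and $\beta+\beta^{-1}\ll\alpha$. The index $m_1$ occurs only in the first factor of \eqref{eq:Theta}, and we sum over it with Lemma~\ref{lem:riemann}(2). There is a main term only if $k=n_1=0$. In that case $u$ disappears from the second factor, whose sum over $m_2$ and $n_2$ is $\theta_{2,q}(\beta)$. By Lemma~\ref{lem:riemann}(1), the errors add up to
\[
\ll\sum_{n_1\in\Z}\frac{\alpha^{-K}}{1+n_1^2}\,(\beta+\beta^{-1})\ll\alpha^{1-K}.
\]

If $t\leq1$, then $\beta^{-1}\geq\sqrt{v_0}$ and $\alpha+\alpha^{-1}\ll\beta^{-1}$. We now sum the second factor over $n_2$, applying Lemma~\ref{lem:riemann}(2) with $M=1$ and with $(\beta^{-1},m_2)$ in place of $(\alpha,n)$. There is a main term only if $l=m_2=0$, which requires $N\mid q$. The first factor then sums to $\theta_{2,p}(\alpha)$. As before, the errors add up to $O(\beta^{K-1})$. Since $K$ is arbitrary, the lemma follows.
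\end{proof}

In particular, $\Theta_{kl}$ decays rapidly as $t\to0$ and as $t\to\infty$, locally uniformly in $z$. So \eqref{eq:E} converges and defines a continuous form.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Insert Lemma~\ref{lem:split} into \eqref{eq:E}. The errors are negligible, since $\int_1^\infty\alpha^{-K}\frac{dt}t$ and $\int_0^1\beta^K\frac{dt}t$ both equal $v^{-K/2}/K$. There is no main term in $dv$. As $\alpha=v\beta$, the main term in $du$ is
\[
\frac1{2N\sqrt y}\int_{1/\sqrt v}^\infty\theta_{2,q}(\beta)\,d\beta-\frac{\delta_{q0}}{2\sqrt y}\int_0^{\sqrt v}\theta_{2,p}(\alpha)\,\frac{d\alpha}{\alpha^2}.
\]
Extending both integrals to $(0,\infty)$ costs $O(v^{-K})$, and gives $G^{(2)}_q-\delta_{q0}\Ghat^{(2)}_p=H^{(2)}_{p,q}$ by Proposition~\ref{prop:three}. By \eqref{eq:equiv}, the form $\gamma^*\Ecal$ therefore tends to $H^{(2)}_{d,-c}\,du$, which proves the remaining assertions.
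\end{proof}

\subsection{Unimodular symbols}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $u=0$, the sum \eqref{eq:Theta} factors as $\Theta_{11}=\theta_{1,p}(\alpha)\theta_{1,q}(\beta)$. The linear map $(\log v,\log t)\mapsto(\log\alpha,\log\beta)$ has determinant $1$. By \eqref{eq:E} and Proposition~\ref{prop:three},
\[
\int_{\{0,\infty\}}\Ecal_{p,q}=\int_0^\infty\theta_{1,p}(\alpha)\frac{d\alpha}\alpha\int_0^\infty\theta_{1,q}(\beta)\frac{d\beta}\beta=G^{(1)}_pG^{(1)}_q,
\]
and the double integral converges absolutely. Now take $(p,q)=(d,-c)$ and use \eqref{eq:equiv}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The rest of the paper concerns the two corollaries.

\subsection{Image of the theta lift}
We need to know that $\Ecal_{p,q}$ is closed. This is part of its construction in \cite{Br24}, but it can be checked directly. The identity \eqref{eq:MQ} below is the rank $2$ case of the formula of Mathai and Quillen \cite{MQ86}.

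\begin{lem}\label{lem:closed}
The integral of $\Ecal_{p,q}$ vanishes over every loop in $\overline\HH$ made of finitely many geodesic arcs and boundary segments.
\end{lem}

\begin{proof}
Put $A=d\alpha/\alpha$, $B=d\beta/\beta$ and $\kappa=du/2v$. By \eqref{eq:E}, the form $\Ecal_{p,q}$ is the integral along $t$ of the $2$-form
\[
\Theta=\Theta_{20}\,A\wedge\kappa+\Theta_{11}\,A\wedge B+\Theta_{02}\,\kappa\wedge B.
\]
Fix $m$ and $n$, and let
\[
\xi_1=\sqrt y\Bigl(\alpha n_1-\frac{m_1-um_2}\alpha\Bigr),\qquad\xi_2=\sqrt y\Bigl(\beta(n_2+un_1)-\frac{m_2}\beta\Bigr),\qquad g=g_0(\xi_1)g_0(\xi_2).
\]
Differentiation gives
\[
d\xi_1+\xi_2\kappa=X_1A+X_2\kappa,\qquad d\xi_2-\xi_1\kappa=X_1\kappa+X_2B,\qquad d\kappa=-A\wedge\kappa-\kappa\wedge B.
\]
Take the wedge product of the first two identities, add $\frac1{2\pi}$ times the third, and multiply by $g\,e(\langle m,n\rangle\tau)$. The right-hand side becomes the term of index $(m,n)$ in $\Theta$. The left-hand side becomes
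\begin{equation}\label{eq:MQ}
e\bigl(\langle m,n\rangle\tau\bigr)\Bigl(d\Phi(\xi_1)\wedge d\Phi(\xi_2)+\frac1{2\pi}\,d(g\kappa)\Bigr),
\end{equation}
which is closed. The series $\Theta$ converges locally uniformly, so its integral over the boundary of $D\times[1/T,T]$ is zero for every compact $2$-chain $D$ in $\HH$. As $T\to\infty$, the top and bottom faces contribute nothing by Lemma~\ref{lem:split}, and we get $\int_{\partial D}\Ecal_{p,q}=0$. For a loop that meets the boundary, cut off the cusps along horocycles and pass to the limit, using \eqref{eq:equiv} and Theorem~\ref{thm:main}(1).
\end{proof}

From here on, let $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$, $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $o=0+i\infty\in\overline\HH$. The path $\{0,\infty\}$ runs from $So$ to $o$, and $[0,b]_\infty$ runs from $o$ to $T^bo$.

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
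The form $\Ecal$ is $\Gamma_1(N)$-invariant by \eqref{eq:equiv}. By Lemma~\ref{lem:closed}, we may therefore compute $\Ecal(\Zcal_\gamma)$ along any chain of symbols and caps from $o$ to $\gamma o$. The matrices $\gamma_k=\begin{psmallmatrix}-p_k&p_{k-1}\\-q_k&q_{k-1}\end{psmallmatrix}$ satisfy
\[
\gamma_{-1}=-1,\qquad\gamma_k=\gamma_{k-1}T^{b_k}S,\qquad\gamma=-\varepsilon\,\gamma_nT^{\ell}.
\]
So one such chain is
\[
\sum_{k=0}^n\Bigl(\gamma_{k-1}[0,b_k]_\infty+\gamma_k\{0,\infty\}\Bigr)+\gamma[-\ell,0]_\infty .
\]
By Theorem~\ref{thm:main}, the first and last caps contribute $(b_0+\ell)H^{(2)}_{1,0}$. The cap $\gamma_k[0,b_{k+1}]_\infty$ contributes $b_{k+1}H^{(2)}_{q_{k-1},q_k}$, and the symbol $\gamma_k\{0,\infty\}$ contributes $-G^{(1)}_{q_{k-1}}G^{(1)}_{-q_k}=G^{(1)}_{q_{k-1}}G^{(1)}_{q_k}$. This proves the formula.

If $c=0$, then $\gamma=T^b$ and $\Ecal(\Zcal_\gamma)=bH^{(2)}_{1,0}$. The statement about the image follows, because the $\Zcal_\gamma$ span the homology and $q_{k-1},q_k$ are coprime.
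\end{proof}

\begin{rmk}\label{rmk:signs}
The formula printed in \cite[Theorem~1.5]{Br26} has a minus sign before the products, and its coefficient of $H^{(2)}_{1,0}$ is the one for $\varepsilon=-1$. As a test, take $N=5$ and $\gamma=\begin{psmallmatrix}1&1\\5&6\end{psmallmatrix}=(ST^{-5}S^{-1})\,T$. The two parabolic factors give $\Ecal(\Zcal_\gamma)=H^{(2)}_{1,0}-5G^{(2)}_1$, which has constant term $-\frac1{15}$. With $(b_0,\dots,b_4)=(1,2,2,2,2)$, Corollary~\ref{cor:cycle} gives $-\frac14+\frac2{15}+\frac1{20}=-\frac1{15}$, whereas the printed signs give $\frac16$.
\end{rmk}

\subsection{Linear relations between Eisenstein series}

\begin{proof}[Proof of Corollary~\ref{cor:BG}]
The matrix $R=-TS=\begin{psmallmatrix}-1&1\\-1&0\end{psmallmatrix}$ has order $3$. The path $\sigma=\{0,\infty\}+[0,1]_\infty$ runs from $So$ to $To=RSo$, so $\sigma+R\sigma+R^2\sigma$ is a loop. By Theorem~\ref{thm:main} and \eqref{eq:equiv},
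\[
\int_\sigma\Ecal_{a,-b}=H^{(2)}_{a,b}-G^{(1)}_aG^{(1)}_b,\qquad R^*\Ecal_{a,-b}=\Ecal_{b,a+b}=\Ecal_{b,-c}.
\]
Thus the integrals of $\Ecal_{a,-b}$ over $R\sigma$ and $R^2\sigma$ are obtained from the first one by permuting $a,b,c$ cyclically. By Lemma~\ref{lem:closed}, the three integrals add up to zero.
\end{proof}

\begin{thebibliography}{BCG23}

\bibitem[BCG23]{BCG23} N.~Bergeron, P.~Charollois and L.~Garc\'ia, \emph{Cocycles de groupe pour $\mathrm{GL}_n$ et arrangements d'hyperplans}, CRM Monograph Series, Amer. Math. Soc., 2023.

\bibitem[BG01]{BG01} L.~Borisov and P.~Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. \textbf{539} (2001), 149--165.

\bibitem[Br24]{Br24} R.~Branchereau, \emph{Eisenstein classes and generating series of modular symbols in $\SL_N$}, arXiv:2411.08690.

\bibitem[Br26]{Br26} R.~Branchereau, \emph{Theta correspondence and the Borisov--Gunnells relations}, arXiv:2602.01473.

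\bibitem[BZ23]{BZ23} F.~Brunault and W.~Zudilin, \emph{Modular regulators and multiple Eisenstein values}, arXiv:2303.15554.

\bibitem[FM08]{FM08} J.~Funke and J.~Millson, \emph{Boundary behavior of special cohomology classes arising from the Weil representation}, arXiv:0811.0856.

\bibitem[FM11]{FM11} J.~Funke and J.~Millson, \emph{Spectacle cycles with coefficients and modular forms of half-integral weight}, arXiv:1108.5309.

\bibitem[He27a]{He26} E.~Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1927), 210--242.

\bibitem[He27b]{He27} E.~Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 199--224.

\bibitem[KR14]{KR14} K.~Khuri-Makdisi and W.~Raji, \emph{Periods of modular forms and identities between Eisenstein series}, arXiv:1402.1854.

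\bibitem[Ku81]{Ku81} S.~Kudla, \emph{Holomorphic Siegel modular forms associated to $\mathrm{SO}(n,1)$}, Math. Ann. \textbf{256} (1981), 517--534.

\bibitem[Li17]{Li17} Y.~Li, \emph{Harmonic Eisenstein series of weight one}, arXiv:1701.08940.

\bibitem[MQ86]{MQ86} V.~Mathai and D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem[Sc74]{Sc74} B.~Schoeneberg, \emph{Elliptic Modular Functions}, Grundlehren der math. Wiss. \textbf{203}, Springer, 1974.

\bibitem[St89]{St89} G.~Stevens, \emph{The Eisenstein measure and real quadratic fields}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989, 887--927.

\bibitem[Xu24]{Xu24} P.~Xu, \emph{Explicit formula for the $(\mathrm{GL}_2,\mathrm{GL}_2)$ theta lift via Bruhat decomposition}, arXiv:2409.06940.

\bibitem[Za06]{Za06} D.~Zagier, \emph{The Mellin transform and other useful analytic techniques}, appendix to E.~Zeidler, Quantum Field Theory I, Springer, 2006.

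\bibitem[Zw02]{Zw02} S.~Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.

\end{thebibliography}
\end{document}
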